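\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Variation inequalities in the Schr\"odinger setting]{A short proof of the variation inequalities in the Schr\"odinger setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betancor, Fari\~na, Harboure and Rodr\'{\i}guez-Mesa proved variation inequalities for the heat semigroup, the Riesz transforms and the commutators associated with a Schr\"odinger operator whose potential is in a reverse H\"older class. We give a short proof of their three theorems, under the same hypotheses, starting from Gaussian bounds for the heat kernel and from the unweighted variation inequalities for the Laplacian.
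\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $n\ge3$ and $\cL=-\Delta+V$ on $\R^n$. The potential $V\ge0$ does not vanish identically and is in the class $B_q$ for some $q\ge n/2$. This means that $V\in L^q_{\rm loc}(\R^n)$ and that, uniformly over balls $B$,
$$
\Big(\frac1{|B|}\int_BV^q\Big)^{1/q}\le\frac{C}{|B|}\int_BV .
$$
The $L^p$ theory of $\cL$ goes back to Shen \cite{Sh}. It is governed by the exponent $p_0$ and the critical radius $\gamma$, which are given by
$$
\frac1{p_0}=\Big(\frac1q-\frac1n\Big)_+,\qquad
\gamma(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\le1\Big\}\in(0,\infty).
$$

For $1\le\rho<\infty$ and a function $w$ on an interval $I$, put
$$
\|w\|_{\rho,I}=\sup\Big(\sum_j|w(t_j)-w(t_{j+1})|^\rho\Big)^{1/\rho},
$$
where $\{t_j\}$ runs over the finite monotone sequences in $I$. We omit $I$ when $I=(0,\infty)$; in that case sequences decreasing to zero give the same supremum. The variation operator of a family $\{T_t\}_{t>0}$ is
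$$
V_\rho(T_t)f(x)=\|t\mapsto T_tf(x)\|_\rho .
$$
The three theorems below are the main results of Betancor, Fari\~na, Harboure and Rodr\'{\i}guez-Mesa \cite{BFHR}. The first concerns the semigroup $W_t^\cL=e^{-t\cL}$, whose kernel we denote by $W_t^\cL(x,y)$.

\begin{Th}\label{Theat}
For $\rho>2$, the operator $V_\rho(W_t^\cL)$ is of weak type $(1,1)$ and is bounded on $L^p(\R^n)$, $1<p<\infty$.
\end{Th}

Fix $\ell\in\{1,\dots,n\}$. The kernels of $\cL^{-1/2}$ and of the Riesz transform $\partial_\ell\cL^{-1/2}$ are, for $x\ne y$,
$$
K^\cL(x,y)=\frac1{\sqrt\pi}\int_0^\infty W_t^\cL(x,y)\frac{dt}{\sqrt t},\qquad
R^\cL_\ell(x,y)=\partial_{x_\ell}K^\cL(x,y),
$$
the derivative being a weak one. (In \cite{Sh,BFHR} these kernels are written in terms of resolvents.) The truncated Riesz transforms are
$$
R_\ell^{\cL,\varepsilon}f(x)=\int_{|x-y|>\varepsilon}R_\ell^\cL(x,y)f(y)\,dy,\qquad\varepsilon>0 .
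$$

\begin{Th}\label{Triesz}
For $\rho>2$, the operator $V_\rho(R_\ell^{\cL,\varepsilon})$ is of weak type $(1,1)$ and is bounded on $L^p(\R^n)$, $1<p<p_0$.
\end{Th}

Write $b_S$ for the mean of $b$ over $S$. Following Bongioanni, Harboure and Salinas \cite{BHS}, we say that $b\in BMO_\theta(\gamma)$, $\theta\ge0$, when
$$
\|b\|_{BMO_\theta(\gamma)}=\sup_{B=B(x,r)}\Big(1+\frac r{\gamma(x)}\Big)^{-\theta}\frac1{|B|}\int_B|b-b_B|<\infty .
$$
The union of these spaces is $BMO_\infty(\gamma)$. The truncated commutators are
$$
C_{b,\ell}^{\cL,\varepsilon}f(x)=\int_{|x-y|>\varepsilon}(b(x)-b(y))R_\ell^\cL(x,y)f(y)\,dy,\qquad\varepsilon>0 .
$$

\begin{Th}\label{Tcomm}
For $\rho>2$ and $b\in BMO_\infty(\gamma)$, the operator $V_\rho(C_{b,\ell}^{\cL,\varepsilon})$ is bounded on $L^p(\R^n)$, $1<p<p_0$.
\end{Th}

Weighted versions of the results of \cite{BFHR} appear in \cite{TZ,WW}. Theorem \ref{Theat} has also been extended to wider classes of semigroups: see \cite{LMX} for the strong type, \cite{Bui} for metric spaces and \cite{Ch} for sparse bounds. For $V=0$, the commutator estimate has been obtained from weighted variation inequalities in \cite{CDHL} and by sparse domination in \cite{WWX}. None of these results is used here.

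Like \cite{Sh} and \cite{BFHR}, we compare $\cL$ with $-\Delta$ below the scale $\gamma$. The proof is shortened in three ways.

\begin{enumerate}
\item The $\rho$-variation is at most a geometric mean of the supremum and the total variation. It is therefore enough to gain a small factor in the supremum. For the semigroup, this removes both the vector valued Calder\'on--Zygmund argument and the differentiated perturbation formula of \cite{BFHR}. For the commutator, it removes the case analysis of pairs of annuli used in \cite{GT,BFHR,WWX}.
\item The local and global errors for the Riesz transform form a single kernel. We estimate it on annuli, from the size of the heat kernel alone. The estimates for resolvent kernels and Riesz kernels that \cite{BFHR} quotes from \cite{Sh} are not needed.
\item For the commutator, we average over the centre of a cube. This replaces the two nested families of coverings and the four separate error operators in \cite{BFHR}. Also, the Euclidean estimate is proved inside a cube, so that $b$ never has to be extended.
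\end{enumerate}

Section 2 collects the facts we quote and proves the auxiliary results. Theorems \ref{Theat}, \ref{Triesz} and \ref{Tcomm} are proved in Sections 3, 4 and 5, respectively.

Constants $c,C>0$ may vary from line to line, and $p'$ is the exponent dual to $p$. We write $Q(z,r)$ for the cube of centre $z$ and side $2r$, and $\lambda Q(z,r)=Q(z,\lambda r)$. We set $\av h_{s,S}=(|S|^{-1}\int_S|h|^s)^{1/s}$ and $\cM_sh(x)=\sup_{Q\ni x}\av h_{s,Q}$, the supremum being over cubes. The operator $\cM_s$ is bounded on $L^p$ for $s<p\le\infty$, and $\cM_1$ is of weak type $(1,1)$.

\section{Method and auxiliary results}

The classes $B_q$ decrease as $q$ grows, and each member of $B_q$ lies in some $B_{q+\epsilon}$ \cite{G}. Hence, once $p$ is given, we can assume that $n/2<q<n$ without losing the condition $p<p_0$. We do so from now on, and we set
$$
\eta=1-\frac n{2q}\in\Big(0,\frac12\Big),\qquad \omega_N(\sigma)=\frac{\sigma^\eta}{(1+\sigma)^N},\quad \sigma>0,\ N\ge1 .
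$$
Note that $\sum_{j\in\Z}\omega_N(2^j\sigma)\le C$, uniformly in $\sigma$.

\subsection*{Variation}
The seminorm $\|w\|_{\rho,I}$ is at most $\|w\|_{1,I}$. It is subadditive when $I$ is cut at a point $a$ that is kept in both pieces, because $w(t)=w(\min(t,a))+w(\max(t,a))-w(a)$. Estimating $\rho-1$ powers of each increment by $2\sup_I|w|$ gives the familiar inequality
\begin{equation}\label{interp}
\|w\|_{\rho,I}\le\Big(2\sup_I|w|\Big)^{1/\rho'}\|w\|_{1,I}^{1/\rho}.
\end{equation}
If $w(\varepsilon)=\int_{|x-y|>\varepsilon}g(y)\,dy$, then
\begin{equation}\label{trunc}
\|w\|_1\le\int_{\R^n}|g|,\qquad
\Big\|\varepsilon\mapsto\int_{\varepsilon<|x-y|<a}g(y)\,dy\Big\|_\rho\le\|w\|_\rho\quad(a>0),
\end{equation}
since the second function equals $w(\min(\varepsilon,a))-w(a)$.

We drop the superscript $\cL$ for the objects corresponding to $V=0$. Thus $W_t(x-y)$ is the Gauss kernel, $R_\ell(z)=c_nz_\ell|z|^{-n-1}$, and $R_\ell^\varepsilon$, $C_{b,\ell}^\varepsilon$ are the classical truncations. The only variation inequalities that we quote are the following two, which are also the starting point of \cite{BFHR}.

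\begin{Th}[\cite{JR,CMMTV} for $W_t$; \cite{CJRW} for $R_\ell^\varepsilon$]\label{Teucl}
For $\rho>2$, the operators $V_\rho(W_t)$ and $V_\rho(R_\ell^\varepsilon)$ are of weak type $(1,1)$ and are bounded on $L^p(\R^n)$, $1<p<\infty$.
\end{Th}

\subsection*{The critical radius}
By \cite[Lemma 1.4]{Sh}, there is $\kappa>0$ such that
\begin{equation}\label{slow}
\gamma(x)\le C\gamma(y)\Big(1+\frac{|x-y|}{\gamma(x)}\Big)^\kappa,\qquad x,y\in\R^n .
\end{equation}
Let $\lambda\ge1$ be fixed. Applying \eqref{slow} to $(x,y)$ and to $(y,x)$, we obtain
\begin{align}
&\gamma(x)\sim\gamma(y)&&\text{if }|x-y|\le\lambda\gamma(x),\label{comp}\\
&1+\frac r{\gamma(y)}\le C\Big(1+\frac r{\gamma(x)}\Big)^{\kappa+1},\quad
\omega_{N'}\Big(\frac r{\gamma(y)}\Big)\le C\omega_N\Big(\frac r{\gamma(x)}\Big)&&\text{if }|x-y|\le\lambda r,\label{move}
\end{align}
where $N'=(\kappa+1)(N+\kappa)$. There is also $m>0$ such that
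\begin{equation}\label{pot}
r^2\av V_{q,B(y,r)}\le C\Big(\frac r{\gamma(y)}\Big)^{2\eta}\Big(1+\frac r{\gamma(y)}\Big)^m,\qquad y\in\R^n,\ r>0 .
\end{equation}
Indeed, for $r=\gamma(y)$ this follows from the $B_q$ condition and the definition of $\gamma$. For smaller $r$, use that $\int_{B(y,r)}V^q$ increases with $r$. For larger $r$, use the $B_q$ condition and the doubling property of the measure $V\,dx$ \cite[Section 1]{Sh}.

\subsection*{The heat kernel}
Put $G_t(z)=t^{-n/2}e^{-c|z|^2/t}$, so that $G_t*|f|\le C\cM_1f$. The kernel $W_t^\cL(x,y)$ is symmetric, and $0\le W_t^\cL(x,y)\le W_t(x-y)$. We quote two standard Gaussian bounds (see \cite{Ku,DZ} and \cite[Section 2]{DGMTZ}). For every $N\ge0$,
\begin{align}
W_t^\cL(x,y)&\le C_N\big(\sqrt t/\gamma(y)\big)^{-N}G_t(x-y),\label{decay}\\
|t\partial_tW_t^\cL(x,y)|+|t\partial_tW_t(x-y)|&\le CG_t(x-y).\label{deriv}
\end{align}
Small times are handled by the next estimate. It is of a known type \cite{DZ}, and we include its proof.

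\begin{Lema}\label{Lheat}
For all $t>0$ and $x,y\in\R^n$,
$$
0\le W_t(x-y)-W_t^\cL(x,y)\le C\big(\sqrt t/\gamma(y)\big)^{\eta}G_t(x-y).
$$
\end{Lema}

\begin{proof}
Call the difference $D$. Since $0\le D\le W_t(x-y)$, taking a geometric mean reduces matters to
$$
D\le Ct^{-n/2}\big(\sqrt t/\gamma(y)\big)^{2\eta}.
$$
If $\sqrt t\ge\gamma(y)$ or $|x-y|\ge\gamma(y)$, then $W_t(x-y)$ itself satisfies this bound. Otherwise $\gamma(x)\sim\gamma(y)$, and Duhamel's formula, split at $s=t/2$, gives
$$
D=\int_0^t\!\!\int_{\R^n}W_{t-s}(x-z)V(z)W_s^\cL(z,y)\,dz\,ds
\le Ct^{-n/2}\int_0^{t/2}\big(W_sV(x)+W_sV(y)\big)\,ds .
$$
For $s<t<\gamma(y)^2$, \eqref{pot} yields
$$
W_sV(y)\le C\sum_{j\ge0}2^{jn}e^{-c4^j}\av V_{q,B(y,2^j\sqrt s)}\le\frac Cs\big(\sqrt s/\gamma(y)\big)^{2\eta}.
$$
The same bound holds for $W_sV(x)$. Integrating in $s$ completes the proof.
\end{proof}

\subsection*{The local commutator}
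For a cube $Q$, let $\|b\|_{*,Q}=\sup_{P\subset Q}\av{b-b_P}_{1,P}$, where $P$ runs over cubes. The John--Nirenberg inequality gives, for $1\le s<\infty$ and $k\ge0$,
\begin{equation}\label{JN}
\av{b-b_P}_{s,2^kP}\le C_s(k+1)\|b\|_{*,Q}\qquad\text{if }2^kP\subset Q .
\end{equation}
By the first part of \eqref{move},
\begin{equation}\label{bmo}
\|b\|_{*,Q(z,r)}\le C\|b\|_{BMO_\theta(\gamma)}\Big(1+\frac r{\gamma(z)}\Big)^{\theta'},\qquad\theta'=(\kappa+1)\theta .
\end{equation}
We also use the Fefferman--Stein inequality on a cube \cite[Chapter 5, Section 7]{BS}. If $F\in L^1(Q)$, $1<p<\infty$, and $F_Q^\#(\xi)=\sup_{\xi\in P\subset Q}\inf_a\av{F-a}_{1,P}$, then
\begin{equation}\label{FS}
\|F\|_{L^p(Q)}\le C_{n,p}\big(\|F^\#_Q\|_{L^p(Q)}+|Q|^{1/p}\av F_{1,Q}\big).
\end{equation}
The next proof follows Str\"omberg's sharp function argument (see \cite{J}), as does \cite[Theorem 2.3]{BFHR}. The saving comes from \eqref{interp}.

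\begin{Prop}\label{Pcube}
Let $\rho>2$ and $1<p<\infty$. If $f\in L^p(\R^n)$ vanishes outside a cube $Q$, then
$$
\|V_\rho(C_{b,\ell}^\varepsilon)f\|_{L^p(Q)}\le C\|b\|_{*,5Q}\|f\|_{L^p(Q)},
$$
with $C$ independent of $Q$, $b$ and $f$.
\end{Prop}

\begin{proof}
Assume that $\|b\|_{*,5Q}\le1$, and fix $s>1$ with $s^2<p$. Write
$$
\cV=V_\rho(R_\ell^\varepsilon),\qquad F=V_\rho(C_{b,\ell}^\varepsilon)f,\qquad H=\cM_s(\cV f)+\cM_{s^2}f .
$$
By Theorem \ref{Teucl}, $\|H\|_p\le C\|f\|_p$. In view of \eqref{FS}, it suffices to show that $\av F_{1,Q}+F_Q^\#(\xi)\le CH(\xi)$ for $\xi\in Q$.

Let $P\subset Q$ be a cube with centre $x_0$ that contains $\xi$, and put $h=(b-b_P)f$. Since $C_{b,\ell}^\varepsilon f=(b-b_P)R_\ell^\varepsilon f-R_\ell^\varepsilon h$, H\"older's inequality and \eqref{JN} give
\begin{equation}\label{s1}
\av{F-\cV h}_{1,P}\le\av{(b-b_P)\cV f}_{1,P}\le CH(\xi).
\end{equation}
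They also give
\begin{equation}\label{s2}
\av h_{s,2^kP}\le C(k+1)H(\xi),\qquad k\ge0 .
\end{equation}
Indeed, \eqref{JN} applies up to the first $k$ for which $2^kP\supset Q$, because that cube lies in $5Q$. From then on the left side of \eqref{s2} decreases. Taking $P=Q$ and using the $L^s$ bound for $\cV$, we find that $\av F_{1,Q}\le CH(\xi)$.

For general $P$, let $h_0=h\chi_{2P}$ and $h_k=h\chi_{2^{k+1}P\setminus2^kP}$, $k\ge1$. Only finitely many of these are nonzero. With $a=\cV(h-h_0)(x_0)$ we have, for $x\in P$,
$$
|\cV h(x)-a|\le\cV h_0(x)+\sum_{k\ge1}\|w_k\|_\rho,\qquad
w_k(\varepsilon)=R_\ell^\varepsilon h_k(x)-R_\ell^\varepsilon h_k(x_0).
$$
The $L^s$ bound for $\cV$ gives $\av{\cV h_0}_{1,P}\le C\av h_{s,2P}\le CH(\xi)$. If $k\ge1$ and $h_k(y)\ne0$, then
$$
|R_\ell(x-y)|+|R_\ell(x_0-y)|\le\frac C{|2^kP|},\qquad
|R_\ell(x-y)-R_\ell(x_0-y)|\le\frac{C2^{-k}}{|2^kP|}.
$$
By the first bound and \eqref{trunc}, $\|w_k\|_1\le C\av h_{s,2^{k+1}P}$. For each $\varepsilon$, the conditions $|x-y|>\varepsilon$ and $|x_0-y|>\varepsilon$ differ only on the shell $\big||x_0-y|-\varepsilon\big|\le\operatorname{diam}P$. This shell meets $2^{k+1}P$ in a set of measure at most $C2^{-k}|2^kP|$. The two kernel bounds and H\"older's inequality therefore give
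$$
\sup_\varepsilon|w_k(\varepsilon)|\le C(2^{-k}+2^{-k/s'})\av h_{s,2^{k+1}P}.
$$
By \eqref{interp} and \eqref{s2}, $\|w_k\|_\rho\le Ck2^{-k/(s'\rho')}H(\xi)$. Summing in $k$ and adding \eqref{s1}, we conclude that $\av{F-a}_{1,P}\le CH(\xi)$.
\end{proof}

\begin{Prop}\label{Ploc}
Let $\rho>2$, $1<p<\infty$ and $\|b\|_{BMO_\theta(\gamma)}\le1$. Then $\|Uf\|_p\le C\|f\|_p$, where
$$
Uf(x)=\Big\|\varepsilon\mapsto\int_{\varepsilon<|x-y|<\gamma(x)}(b(x)-b(y))R_\ell(x-y)f(y)\,dy\Big\|_\rho .
$$
\end{Prop}

\begin{proof}
Let $Q_z=Q(z,\gamma(z))$. By \eqref{comp}, there is $\lambda\ge1$ such that $B(x,\gamma(x))\subset\lambda Q_z$ whenever $x\in Q_z$. So \eqref{trunc} gives $Uf\le V_\rho(C_{b,\ell}^\varepsilon)(f\chi_{\lambda Q_z})$ on $Q_z$. By Proposition \ref{Pcube} and \eqref{bmo},
$$
\int_{Q_z}(Uf)^p\le C\int_{\lambda Q_z}|f|^p,\qquad z\in\R^n .
$$
Now multiply by $\gamma(z)^{-n}$ and integrate in $z$. The result follows from Fubini's theorem, because \eqref{comp} shows that
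$$
B(x,c\gamma(x))\subset\{z:x\in Q_z\}\subset\{z:x\in\lambda Q_z\}\subset B(x,C\gamma(x)),
$$
and that $\gamma(z)\sim\gamma(x)$ on all these sets.
\end{proof}

\section{Variation of the heat semigroup $\{W_t^\cL\}_{t>0}$}

\begin{proof}[\bf Proof of Theorem \ref{Theat}]
By Theorem \ref{Teucl}, it is enough to prove that
\begin{equation}\label{ptheat}
V_\rho(W_t^\cL)f(x)\le V_\rho(W_t)f(x)+C\cM_1f(x).
\end{equation}
Fix $x$. For $j\in\Z$, let $I_j=[4^j\gamma(x)^2,4^{j+1}\gamma(x)^2]$, and define on $I_j$
$$
w_j(t)=\begin{cases}W_t^\cL f(x)-W_tf(x),&j<0,\\ W_t^\cL f(x),&j\ge0.\end{cases}
$$
Cut the time axis at $\gamma(x)^2$, subtract $W_tf(x)$ on the first piece, and then cut at the remaining endpoints of the $I_j$. This gives
$$
V_\rho(W_t^\cL)f(x)\le V_\rho(W_t)f(x)+\sum_{j\in\Z}\|w_j\|_{\rho,I_j}.
$$
By symmetry, Lemma \ref{Lheat} and \eqref{decay} hold with $\gamma(x)$ in place of $\gamma(y)$. Together with \eqref{deriv}, they imply
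$$
\sup_{I_j}|w_j|\le C2^{-\eta|j|}\cM_1f(x),\qquad
\|w_j\|_{1,I_j}\le\int_{I_j}|w_j'(t)|\,dt\le C\cM_1f(x).
$$
By \eqref{interp}, $\|w_j\|_{\rho,I_j}\le C2^{-\eta|j|/\rho'}\cM_1f(x)$. Summing in $j$ proves \eqref{ptheat}.
\end{proof}

\section{Variation of the Riesz transforms $R^\cL_\ell$}

Consider the error kernel and the annuli
$$
E(x,y)=R_\ell^\cL(x,y)-\chi_{\{|x-y|<\gamma(x)\}}R_\ell(x-y),\qquad
A(y,r)=\{x:r/2\le|x-y|<r\}.
$$
The next lemma is an averaged form of the kernel estimates in \cite[Section 5]{Sh}. Shen applies interior regularity to the fundamental solution of $\cL+i\tau$. We apply it directly to the kernel of $\cL^{-1/2}$.

\begin{Lema}\label{Lkernel}
For every $N\ge1$ there is $C>0$ such that, for all $y\in\R^n$, $r>0$ and measurable $g$,
$$
\int_{A(y,r)}|E(x,y)||g(x)|\,dx\le C\,\omega_N\Big(\frac r{\gamma(y)}\Big)\av g_{p_0',Q(y,r)} .
$$
\end{Lema}

\begin{proof}
Put $\sigma=r/\gamma(y)$, $A=A(y,r)$ and $A^*=\{x:r/4<|x-y|<2r\}$. By H\"older's inequality, it suffices to show that $\av{E(\cdot,y)}_{p_0,A}\le C\omega_N(\sigma)r^{-n}$.

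Let $\delta=1$ if $\sigma\le1$, and $\delta=0$ if $\sigma>1$. For $x\in A^*$ set
$$
D_t(x)=W_t^\cL(x,y)-\delta W_t(x-y),\qquad u(x)=\frac1{\sqrt\pi}\int_0^\infty D_t(x)\frac{dt}{t^{1/2}}.
$$
We have $\Delta D_t=\partial_tD_t+VW_t^\cL(\cdot,y)$ in the sense of distributions. Also, $t^{-1/2}D_t\to0$ uniformly on $A^*$ as $t\to0$ and as $t\to\infty$. Integrating by parts in $t$, we get
\begin{equation}\label{lap}
\Delta u=VK^\cL(\cdot,y)+\frac1{2\sqrt\pi}\int_0^\infty D_t\,\frac{dt}{t^{3/2}}\qquad\text{in }A^* .
\end{equation}
For $x\in A^*$, $a\in\{1/2,3/2\}$ and $\beta\le\eta$, the substitution $t=r^2\tau$ gives
$$
\int_0^\infty\big(\sqrt t/\gamma(y)\big)^\beta G_t(x-y)\frac{dt}{t^a}\le C_\beta\,\sigma^\beta r^{2-2a-n}.
$$
When $\sigma\le1$, use this with $\beta=\eta$ for $D_t$ (Lemma \ref{Lheat}) and with $\beta=0$ for $K^\cL$. When $\sigma>1$, use it with $\beta=-N-m-1$ for both, by \eqref{decay}. In either case, \eqref{lap} and \eqref{pot} yield
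\begin{equation}\label{size}
\sup_{A^*}|u|+r^2\av{\Delta u}_{q,A^*}\le C\omega_N(\sigma)r^{1-n}.
\end{equation}

Next we recall the interior estimate
\begin{equation}\label{int}
r\av{\nabla u}_{p_0,A}\le C\Big(\sup_{A^*}|u|+r^2\av{\Delta u}_{q,A^*}\Big).
\end{equation}
To check it, scale to $r=1$, and let $v$ be the Newtonian potential with $\Delta v=\chi_{A^*}\Delta u$. Since $q>n/2$, H\"older's inequality bounds $\sup_{A^*}|v|$ by $C\|\Delta u\|_{L^q(A^*)}$. The Hardy--Littlewood--Sobolev inequality gives the same bound for $\|\nabla v\|_{p_0}$. Finally, $u-v$ is harmonic in $A^*$, so $\sup_A|\nabla(u-v)|\le C\sup_{A^*}|u-v|$. This proves \eqref{int}.

By \eqref{size} and \eqref{int}, $\av{\partial_\ell u}_{p_0,A}\le C\omega_N(\sigma)r^{-n}$. It remains to estimate
$$
E(x,y)-\partial_\ell u(x)=\big(\delta-\chi_{\{|x-y|<\gamma(x)\}}\big)R_\ell(x-y),
$$
which is at most $Cr^{-n}$ in modulus on $A$. If it is nonzero at some $x\in A$, then either $\gamma(x)\le|x-y|<r\le\gamma(y)$ or $\gamma(y)<r\le2|x-y|<2\gamma(x)$. In both cases \eqref{comp} gives $\gamma(x)\sim\gamma(y)$. Hence $\sigma\sim1$ and $\omega_N(\sigma)\sim1$, as required.
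\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Triesz}]
We have
$$
R_\ell^{\cL,\varepsilon}f(x)=\int_{\varepsilon<|x-y|<\gamma(x)}R_\ell(x-y)f(y)\,dy+\int_{|x-y|>\varepsilon}E(x,y)f(y)\,dy .
$$
By \eqref{trunc},
$$
V_\rho(R_\ell^{\cL,\varepsilon})f\le V_\rho(R_\ell^\varepsilon)f+Tf,\qquad Tf(x)=\int_{\R^n}|E(x,y)||f(y)|\,dy .
$$
Theorem \ref{Teucl} controls the first term. Summing Lemma \ref{Lkernel} over $r=2^j$, $j\in\Z$, we get, for $g\ge0$ and $1\le p<p_0$,
$$
\int_{\R^n}g\,Tf\le C\int_{\R^n}|f|\,\cM_{p_0'}g\le C\|f\|_p\|g\|_{p'} .
$$
So $T$ is bounded on $L^p(\R^n)$ for $1\le p<p_0$. In particular, for almost every $x$ all the integrals above converge absolutely, and the theorem follows.
\end{proof}

\section{Variation of the commutators $C_{b,\ell}^\cL$}

\begin{proof}[\bf Proof of Theorem \ref{Tcomm}]
We may assume that $\|b\|_{BMO_\theta(\gamma)}\le1$ for some $\theta\ge0$. The splitting of the kernel used in Section 4 and \eqref{trunc} give
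$$
V_\rho(C_{b,\ell}^{\cL,\varepsilon})f\le Uf+T_bf,\qquad
T_bf(x)=\int_{\R^n}|E(x,y)||b(x)-b(y)||f(y)|\,dy .
$$
By Proposition \ref{Ploc}, only $T_b$ has to be estimated. Let $f,g\ge0$. Then $\int g\,T_bf=\sum_{j\in\Z}J(2^j)$, where, by Fubini's theorem,
$$
J(r)=\int_{\R^n}\frac1{|Q(z,r)|}\int_{Q(z,r)}f(y)\int_{A(y,r)}|E(x,y)||b(x)-b(y)|g(x)\,dx\,dy\,dz .
$$
For given $z$ and $r$, put $Q=Q(z,2r)$ and $\varphi=1+|b-b_Q|$. Then $|b(x)-b(y)|\le\varphi(x)\varphi(y)$, and $Q(y,r)\subset Q$ when $y\in Q(z,r)$. Apply Lemma \ref{Lkernel} to $\varphi g$, with $N'$ in place of $N$, and then use \eqref{move}. For every $N\ge1$ we obtain
$$
J(r)\le C\int_{\R^n}\omega_N\Big(\frac r{\gamma(z)}\Big)\av{\varphi f}_{1,Q}\,\av{\varphi g}_{p_0',Q}\,dz .
$$
Since $1<p<p_0$, we can choose exponents $1<s_1<p$ and $p_0'<s_2<p'$. By H\"older's inequality, \eqref{JN} and \eqref{bmo},
$$
\av{\varphi f}_{1,Q}\,\av{\varphi g}_{p_0',Q}\le C\Big(1+\frac r{\gamma(z)}\Big)^{2\theta'}\cM_{s_1}f(z)\,\cM_{s_2}g(z).
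$$
Taking $N=2\theta'+1$, we conclude that
$$
\int_{\R^n}g\,T_bf\le C\int_{\R^n}\sum_{j\in\Z}\omega_1\Big(\frac{2^j}{\gamma(z)}\Big)\cM_{s_1}f(z)\,\cM_{s_2}g(z)\,dz\le C\|f\|_p\|g\|_{p'} .
$$
Hence $T_b$ is bounded on $L^p(\R^n)$, and the proof is complete.
\end{proof}

\begin{Rm}
The principal value formulas of \cite{BFHR} were not needed above, and they now follow quickly. A function with finite $\rho$-variation has a limit at $0$. Hence $R_\ell^{\cL,\varepsilon}f$ and $C_{b,\ell}^{\cL,\varepsilon}f$ converge almost everywhere as $\varepsilon\to0^+$, for $f\in L^p(\R^n)$ with $1\le p<p_0$ and $1<p<p_0$, respectively. The limits are dominated by the variation operators, because the truncations tend to $0$ as $\varepsilon\to\infty$.

To identify the limits, fix $y$. By \eqref{size}, $K^\cL(x,y)-K(x-y)=O(|x-y|^{1-n+\eta})$ as $x\to y$. By Lemma \ref{Lkernel}, its derivative $R_\ell^\cL(x,y)-R_\ell(x-y)$ is locally integrable in $x$, locally uniformly in $y$. Cutting off a ball of radius $r$ about $y$ produces an error $O(r^\eta)$, so this is also the distributional derivative across $x=y$. Integrating against $f\in C_c^\infty(\R^n)$ and using the classical formula for $\partial_\ell(-\Delta)^{-1/2}f$, we get
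$$
\partial_\ell\cL^{-1/2}f=\lim_{\varepsilon\to0^+}R_\ell^{\cL,\varepsilon}f
$$
in the sense of distributions, the limit being taken almost everywhere. For such $f$ we have $bf\in L^1(\R^n)$ and $C_{b,\ell}^{\cL,\varepsilon}f=bR_\ell^{\cL,\varepsilon}f-R_\ell^{\cL,\varepsilon}(bf)$. So the limit of the truncated commutators is the commutator on $C_c^\infty(\R^n)$, and it is its bounded extension on $L^p(\R^n)$.
\end{Rm}

\end{document}
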